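\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{mainquestion}[theorem]{Main Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{maindefinition}[theorem]{Main Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\VL}{\mathrm{V}{=}\mathrm{L}}
\newcommand{\SFT}{\mathsf{S4.2}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\acc}{\preccurlyeq}

\begin{document}

\title{The modal logic of forcing, one collapse at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamkins and L\"owe proved that, provided $\ZFC$ is consistent, the $\ZFC$-provable principles of forcing form the modal logic $\SFT$. We give a short proof, in which the collapsed cardinals of $\LL$ are read as a path through a finite Kripke frame. It needs no independent buttons, no switches and no special class of frames, and the upper bound uses only the collapse of a single cardinal to its predecessor.
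\end{abstract}

\maketitle

\section{Introduction}

How much control over forcing extensions does one need in order to determine the modal logic of forcing? The theorem of Hamkins and L\"owe \cite{HL08} identifies this logic as $\SFT$, and its proof operates many set theoretical statements independently of one another, in every forcing extension of the constructible universe $\LL$. We show that it is enough to be able to collapse one cardinal, chosen as high as we like.

Following \cite{Ham03}, for a sentence $\psi$ of set theory let $\Box\psi$ be the sentence saying that every partial order forces $\psi$. Then $\Diamond\psi$, which abbreviates $\neg\Box\neg\psi$, says that some condition in some partial order forces $\psi$. As usual, we speak of truth in forcing extensions as shorthand for such statements about the forcing relation. \emph{Modal formulas} are built from variables $q_0,q_1,\ldots$ with $\neg$, $\wedge$ and $\Box$, the other connectives being abbreviations.

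\begin{maindefinition}[\cite{HL08}]
A modal formula $\varphi(q_0,\ldots,q_m)$ is a \emph{$\ZFC$-provable principle of forcing} if $\ZFC\vdash\varphi(\psi_0,\ldots,\psi_m)$ for every choice of set theoretical sentences $\psi_0,\ldots,\psi_m$.
\end{maindefinition}

\begin{mainquestion}\label{question}
Can these principles be determined without an independent family of buttons and switches?
\end{mainquestion}

The logic $\SFT$ is generated by modus ponens and necessitation (from $\varphi$ infer $\Box\varphi$) from all instances of tautologies and of the schemes
\[
\begin{array}{rl@{\qquad}rl}
\mathrm{K} & \Box(\varphi\to\chi)\to(\Box\varphi\to\Box\chi) & \mathrm{T} & \Box\varphi\to\varphi\\
4 & \Box\varphi\to\Box\Box\varphi & .2 & \Diamond\Box\varphi\to\Box\Diamond\varphi.
\end{array}
\]
One half of the Hamkins--L\"owe theorem is easy, and we recall the usual argument.

\begin{theorem}[\cite{Ham03,HL08}]\label{sound}
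All formulas of $\SFT$ are $\ZFC$-provable principles of forcing.
\end{theorem}

\begin{proof}
Tautologies and modus ponens need no comment. The axioms of $\ZFC$ are always forced, and what is forced is closed under logical consequence; this gives necessitation and K. Trivial forcing gives T, and two-step iteration gives 4. For .2, let $p\in\PP$ force $\Box\psi$ and let $V[H]$ be any forcing extension. Force over $V[H]$ to add a generic $G\subseteq\PP$ containing $p$. By the product lemma, $V[H][G]=V[G][H]$ is a forcing extension of $V[G]$, so it satisfies $\psi$. Hence $V[H]\models\Diamond\psi$.
\end{proof}

The work lies in the converse. The earlier proofs known to us start from a finite Kripke countermodel and then take three steps. First, the frame is replaced by a pre-lattice \cite{HL08}, or by a pre-Boolean algebra in the streamlined account of \cite{HLL15}, which relies on \cite[Theorem 11]{HL08}. Second, one finds \emph{buttons}, which can be made permanently true by forcing, and \emph{switches}, which can always be forced either way, and proves that over every extension of $\LL$ each can be operated without disturbing the others. Third, the clusters of the frame are labeled with buttons, and the worlds inside a cluster with switches.

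The second step is delicate. The buttons first proposed in \cite{HL08} say that $\aleph_n^{\LL}$ is not a cardinal, but where the $\GCH$ fails, the standard collapse of one cardinal can collapse others. Hamkins and L\"owe also gave buttons based on destroying stationary sets, and further families are due to Rittberg \cite{Rit10} and to Friedman, Fuchino and Sakai \cite[\S5]{FFS16}. For a recent summary of this route, see \cite[\S4]{Dun26}.

We replace all three steps by two short lemmas, which apply to the finite countermodel as it stands. Color the infinite cardinals of $\LL$ with its worlds. If the colors of the collapsed cardinals, read upward, form a finite path in the frame, we are at the last world of that path. Otherwise we are in the top cluster. An arbitrary forcing may insert new entries anywhere in this list, but that can only move us forward, because a subsequence of a path is a path. To move to a prescribed world, we only have to \emph{append} one entry. This can be done far above all the forcing performed so far, where the $\GCH$ still holds, and so the problem of independence never arises.

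Several ingredients are borrowed. The collapse statements, and the induction that turns a labeling of a frame into a substitution, come from \cite{HL08}; see also \cite[Lemma 9]{HLL15}. Reading an ever-increasing ordinal modulo $n$ is the long ratchet technique of \cite{HLL15}, attributed in \cite{HLi22} to Leibman. Closest to our labeling is one of Ya'ar \cite[\S1]{Yaa21}, who reads the highest pushed button modulo $n$ and sends the extensions with infinitely many pushed buttons to the top cluster. His argument still uses independent buttons, auxiliary switches and pre-Boolean algebras. Mapping a path to its last world is the idea behind tree unravelling, and sending incoherent configurations to the top is a familiar device for directed frames. Definable paths through a frame occur in Solovay's completeness proof for provability logic \cite{Sol76} and in Hamkins's railyard labelings \cite{Ham18}, where they grow only at the end. What we add is the observation that such a labeling survives arbitrary insertions, so that the collapsed cardinals can serve as the path.

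Section \ref{sec:main} contains the proof. It assumes basic facts about $\LL$ and forcing, as in \cite[Chapters 13--16]{Jec03}, and the finite frame property of $\SFT$, with which the earlier proofs also begin. Section \ref{sec:class} notes what the same argument gives for a fixed model and for restricted classes of forcing.

\section{The Main Theorem}\label{sec:main}

We answer Question \ref{question} affirmatively by proving the theorem of Hamkins and L\"owe in full.

\begin{maintheorem}\label{main}
Assume that $\ZFC$ is consistent. Then a modal formula is a $\ZFC$-provable principle of forcing if and only if it belongs to $\SFT$.
\end{maintheorem}

Let $\Theta$ be the theory $\ZFC$ together with the sentence ``$V=\LL[G]$ for some $\LL$-generic filter $G$ on a partial order in $\LL$.'' This sentence follows from $\VL$ by trivial forcing. It persists to forcing extensions, by two-step iteration and the absoluteness of $\LL$. Consequently,
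\begin{equation}\label{nec}
\text{if }\Theta\vdash\sigma,\text{ then }\Theta\vdash\Box\sigma.
\end{equation}
We keep track of the collapsed cardinals by means of
\[
C=\{\,\alpha\mid \aleph_\alpha^{\LL}\text{ is not a cardinal}\,\}.
\]
Forcing can only enlarge $C$, since an ordinal that is not a cardinal never becomes one.

\begin{lemma}\label{collapse}
The theory $\Theta$ proves that there is a limit ordinal $\gamma$ such that $C\subseteq\gamma$ and, whenever $2\leq k<\omega$, some forcing adds $\gamma+k$ and nothing else to $C$.
\end{lemma}

\begin{proof}
Write $V=\LL[G]$, with $G\subseteq\PP\in\LL$ generic, and choose a limit ordinal $\gamma$ with $|\PP|^{\LL}<\aleph_\gamma^{\LL}$. Forcing preserves all cardinals above its own size, so $C\subseteq\gamma$. Put $\kappa=\aleph^{\LL}_{\gamma+k-1}$ and $\lambda=\aleph^{\LL}_{\gamma+k}$. In $V$, then, $\kappa$ is a successor cardinal, hence regular, and $\lambda=\kappa^+$.

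If $\dot x\in\LL$ names a subset of $\kappa$, its value is determined by $G$ and the set $\{(\xi,p)\in\kappa\times\PP\mid p\Vdash\check\xi\in\dot x\}$, which lies in $\LL$. By the $\GCH$ in $\LL$ there are at most $\lambda$ such sets. So $2^\kappa=\lambda$ in $V$.

Now force over $V$ with $\Coll(\kappa,\lambda)$, the partial functions from $\kappa$ to $\lambda$ of size less than $\kappa$. This collapses $\lambda$. It is ${<}\kappa$-closed, so it preserves the cardinals up to and including $\kappa$. Its size is at most $\lambda^\kappa=(2^\kappa)^\kappa=\lambda$, so it preserves the cardinals above $\lambda$.
\end{proof}

A \emph{pre-order} is a reflexive transitive relation $\acc$. Call a finite pre-order $F$ \emph{bounded} if it has nodes $0$ and $t$, not necessarily unique, with $0\acc w\acc t$ for all $w\in F$. Fix such an $F$ and number its nodes so that $F=\{0,\ldots,n-1\}$. Every ordinal is uniquely of the form $\alpha=\omega\cdot\beta+k$ with $k<\omega$, and we give it the \emph{color} $c(\alpha)=k\bmod n$, a node of $F$. A set $A$ of ordinals is a \emph{path} if it is finite and $c(\alpha)\acc c(\beta)$ for all $\alpha\leq\beta$ in $A$. To every set $A$ of ordinals we assign the node
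\[
f(A)=
\begin{cases}
c(\sup A) & \text{if $A$ is a path or $t\acc c(\sup A)$,}\\
t & \text{otherwise.}
\end{cases}
\]
Note that $f(\emptyset)=c(0)=0$, and that $t\acc f(A)$ whenever $A$ is not a path. For example, let $F$ be the diamond with bottom $0$, top $3$ and incomparable nodes $1$ and $2$. Then $f(\{5\})=1$ and $f(\{6\})=2$, while $f(\{5,6\})=3$.

\begin{lemma}\label{path}
Let $A$ and $B$ be sets of ordinals.
\begin{enumerate}
\item[(a)] If $A\subseteq B$, then $f(A)\acc f(B)$.
\item[(b)] If $\alpha$ lies above all elements of $A$ and $f(A)\acc c(\alpha)$, then $f(A\cup\{\alpha\})=c(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $A\neq\emptyset$, since $0$ is a least node. If $B$ is not a path, then $f(A)\acc t\acc f(B)$. If $B$ is a path, then so is $A$, and $f(A)=c(\max A)\acc c(\max B)=f(B)$.

(b) If $A$ is a path, then $c(\beta)\acc f(A)\acc c(\alpha)$ for all $\beta\in A$, so $A\cup\{\alpha\}$ is a path. If $A$ is not a path, then $t\acc f(A)\acc c(\alpha)$. Either way the first clause in the definition of $f$ applies to $A\cup\{\alpha\}$, whose supremum is $\alpha$.
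\end{proof}

A \emph{Kripke model} $M$ on $F$ assigns to each variable $q_i$ a set $[q_i]\subseteq F$ of nodes, or \emph{worlds}, at which it is true. The assignment extends to all modal formulas by complement, intersection and the rule that $w\in[\Box\chi]$ just when $v\in[\chi]$ for all $v$ with $w\acc v$.

\begin{lemma}\label{simulate}
For every Kripke model $M$ on a finite bounded pre-order $F$, there are set theoretical sentences $\psi_i$ such that, whenever $\varphi(q_0,\ldots,q_m)$ is false at the least world $0$,
\[
\ZFC+\VL\ \vdash\ \neg\varphi(\psi_0,\ldots,\psi_m).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{collapse}, $\Theta$ proves that $C$ is a set, so we may define $\ell=f(C)$. The finite relation $\acc$ can be written out in full, and so for each $X\subseteq F$ the statement $\ell\in X$ is a sentence without parameters. Inside a modal operator, $\ell$ is evaluated in the extension. We first show that for each $v\in F$,
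\begin{equation}\label{access}
\Theta\ \vdash\ \Diamond(\ell=v)\leftrightarrow \ell\acc v.
\end{equation}
The definition of $f$ is absolute to forcing extensions, and forcing can only enlarge $C$, so Lemma \ref{path}(a) gives the implication from left to right. Conversely, suppose that $\ell\acc v$. Take $\gamma$ as in Lemma \ref{collapse}, and force to add only $\alpha=\gamma+2n+v$ to $C$. This ordinal has color $v$ and lies above all elements of $C$, so $\ell=v$ in the extension by Lemma \ref{path}(b).

Let $\psi_i$ be the sentence $\ell\in[q_i]$, and let $\chi^*$ be the result of substituting the $\psi_i$ for the $q_i$ in a modal formula $\chi$. We prove by induction on $\chi$ that
\begin{equation}\label{truth}
\Theta\ \vdash\ \chi^*\leftrightarrow\ell\in[\chi].
\end{equation}
For variables this is the definition, and the Boolean steps are immediate. If \eqref{truth} holds for $\chi$, then by \eqref{nec} and K the theory $\Theta$ proves $\Box\chi^*\leftrightarrow\Box(\ell\in[\chi])$. By \eqref{access}, the right side says that $v\in[\chi]$ for every $v$ with $\ell\acc v$, that is, $\ell\in[\Box\chi]$. This completes the induction.

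Finally, $\ZFC+\VL$ proves $\Theta$ and $C=\emptyset$, and hence $\ell=0$. If $0\notin[\varphi]$, it therefore proves $\neg\varphi^*$ by \eqref{truth}.
\end{proof}

It remains to quote the finite frame property of $\SFT$ \cite[Theorems 3.38 and 5.33]{CZ97}: \emph{every formula outside $\SFT$ is false at some world of a Kripke model on a finite pre-order in which any two nodes with a common lower bound have a common upper bound.}

\begin{lemma}\label{finite}
Every formula outside $\SFT$ is false at a least world of a Kripke model on a finite bounded pre-order.
\end{lemma}

\begin{proof}
In the model just described, call the refuting world $0$ and keep only the worlds $w$ with $0\acc w$. This does not change truth at those worlds. Any two of them have an upper bound, and there are finitely many, so one of them is above all the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
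One direction is Theorem \ref{sound}. For the other, let $\varphi\notin\SFT$. Lemmas \ref{finite} and \ref{simulate} give a substitution instance of $\varphi$ that is refutable in $\ZFC+\VL$. Since $\ZFC$ is consistent, so is $\ZFC+\VL$, by G\"odel's theorem. Hence $\ZFC$ does not prove this instance.
\end{proof}

\section{Fixed models and restricted classes of forcing}\label{sec:class}

A modal formula is \emph{valid} in a model of $\ZFC$ if all its set theoretical substitution instances are true there. Our counterexamples are all refuted by the one theory $\ZFC+\VL$, so we also recover the following sharper statement from \cite{HL08}.

\begin{corollary}
The modal formulas valid in any given model of $\ZFC+\VL$ are precisely those of $\SFT$.
\end{corollary}

For a definable class $\Gamma$ of partial orders, the \emph{$\ZFC$-provable principles of $\Gamma$ forcing} are defined by letting $\Box$ range only over forcing in $\Gamma$, with the definition of $\Gamma$ reinterpreted in each extension.

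\begin{corollary}
Suppose that $\ZFC$ is consistent and proves that $\Coll(\kappa,\kappa^+)\in\Gamma$ for every infinite successor cardinal $\kappa$. Then all $\ZFC$-provable principles of $\Gamma$ forcing belong to $\SFT$.
\end{corollary}

\begin{proof}
Statement \eqref{nec}, the scheme K and the forward implication of \eqref{access} remain true when fewer partial orders are allowed. The backward implication of \eqref{access} used only a collapse $\Coll(\kappa,\kappa^+)$ with $\kappa$ a successor cardinal. So the proof of Lemma \ref{simulate} goes through for $\Gamma$ forcing, and we conclude as before.
\end{proof}

This covers countably closed, proper, semi-proper and $\omega_1$-preserving forcing at once. For countably closed forcing the bound is known to be exact, and for $\omega_1$-preserving forcing a better one is known; both results are in \cite{HLL15}.

\end{document}
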